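# Koszul–Morita duality from one homotopy and Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuang, Lazarev and Mannan proved that a dg algebra $A$ with a non-zero finite-dimensional dg module $M$ is Koszul dual to the reduced Hochschild algebra $E=\overline{\mathrm{Hoch}}(A,\operatorname{End}M)$. They deduced this from Koszul duality for curved coalgebras. We give a short direct proof that assumes no form of Koszul duality and uses no curved objects. The main point is that the extra degeneracy of the bar construction is an $E$-linear contraction of the kernel of one evaluation map.

## 1. The theorem and its history

Let $k$ be a field, $A$ a unital dg $k$-algebra, and $M\neq0$ a finite-dimensional dg $A$-module. There are no other hypotheses. In particular, $A$ may be unbounded and $M$ may be acyclic. For a dg $A$-module $N$, put
$$
FN=\overline{\mathrm{Hoch}}(A,\operatorname{Hom}_k(N,M)),\qquad E=FM,\qquad P=FA .
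$$
Let $\mathcal A$ be the category of dg $A$-modules and $\mathcal E$ the category of pseudo-compact dg $E$-modules. Their model structures are recalled in §2.

**Theorem.** *The functor $F\colon\mathcal A\to\mathcal E^{\mathrm{op}}$ is a Quillen equivalence. More precisely:*

1. *$F$ has the right adjoint $H=\operatorname{Hom}_E(-,P)$, and $F\dashv H$ is a Quillen equivalence.*
2. *$F$ also has a left adjoint $G$, and $G\dashv F$ is a Quillen equivalence.*

This is the main theorem of Chuang, Lazarev and Mannan [CLM, Theorem 2.1]. The adjunction they construct is the one in (2).

### Previous results

The case $M=k$ is the Koszul duality of Lefèvre-Hasegawa and Keller [LH, Ke]. Positselski removed the augmentation by allowing the bar construction to be curved [Po, Theorem 6.3(a)]. The proof in [CLM] chooses a linear retraction $A\to k$ and composes three equivalences:

- Positselski's curved Koszul duality;
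- a Morita equivalence of curved algebras;
- a Maurer–Cartan twist that removes the curvature again.

The difficulty lies in the first, which is quoted. It requires showing that both the unit and the counit of an adjunction between twisted tensor products are weak equivalences.

The shortest argument I know for a step of that kind is due to Guan and Lazarev [GL, §§3–4], who treat the extended bar construction. They use the two-term bimodule resolution of a tensor algebra and the detection of weak equivalences by finite-dimensional modules. For non-augmented algebras they also use curvature. Adapting their argument would replace only the first of the three steps above.

The adjunction in (1) is the dual form of Pridham's tilting adjunction [Pr1]. He uses it to identify the derived category of the first kind of comodules with a quotient of the derived category of $A$. He obtains an equivalence with the coderived category under positivity, semisimplicity and faithfulness hypotheses [Pr2, §2.1].

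### What is new

The contribution is the proof. Write $S=\operatorname{Hom}_E(-,M)$. We establish three facts.

- Every $FN$ is cofibrant, and $SFN\cong N$. This is the universal property of a free module.
- $S$ detects weak equivalences between cofibrant modules. This is Nakayama's lemma.
- The evaluation map $P\to M$ has contractible kernel. Hence $H\simeq S$ on cofibrant modules.

The definition of a Quillen equivalence then follows from a single identity, (10) below.

This replaces all three steps of [CLM], including the quoted one. No curvature, twisting equivalence, resolution of a general $E$-module or compact generation theorem is needed. We never compute a composite of $F$ with either adjoint. Beyond linear algebra and the Hochschild complex, part (1) uses only the two model structures that occur in its statement. Part (2) follows formally. The proof also shows exactly where reduced cochains are needed, a point raised in [CLM, §1.1].

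The individual devices are classical. The homotopy is the extra degeneracy of the bar resolution [CE, Chapter IX]. The second fact is a version of the invertibility up to homotopy of $A_\infty$-quasi-isomorphisms [LH, Proposition 2.4.1.1]. The comparison $H\simeq S$ is a version of the $A_\infty$ Yoneda lemma; see [Se, Chapter I]. All three facts are proved here from the definitions.

## 2. Definitions

Modules are left modules, differentials have degree $1$, and the Koszul sign rule applies. The symbol $\operatorname{Hom}$ denotes the complex of homogeneous maps, which must be continuous when the source is pseudo-compact. A *morphism* is a closed map of degree zero.

### The model categories

In $\mathcal A$, the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. All cofibrations are injective [Po, Theorem 8.1].

A pseudo-compact graded vector space is the dual $V^*$ of a graded vector space, with the topology of pointwise convergence. Its continuous dual is $V$, and $V^*\widehat\otimes W^*=(V\otimes W)^*$. Duality identifies $\mathcal E^{\mathrm{op}}$ with the category of dg comodules over the coalgebra dual to $E$. Every $L\in\mathcal E$ is the inverse limit of its finite-dimensional quotients by open submodules.

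Call $L$ *graded-projective* if, after forgetting the differential, it is projective among pseudo-compact graded $E$-modules. The model structure on $\mathcal E$ is the dual of [Po, Theorem 8.2(a)]:

- the fibrations are the surjections;
- the cofibrations are the injections with graded-projective cokernel;
- the weak equivalences are the morphisms whose cone is *weakly trivial*, that is, dual to a coacyclic comodule.

Thus cofibrant means graded-projective. From the definition of coacyclicity we need only that contractible modules are weakly trivial. Contractions of $E$-modules are always understood to be continuous and $E$-linear.

### Hochschild cochains

We recall the standard formulas to fix signs. Let $T=\bigoplus_{n\ge0}A[1]^{\otimes n}$. It is spanned by words $w=[a_1|\cdots|a_n]$, including the empty word $[\,]$. Put $\epsilon_i=\sum_{j\le i}(|a_j|-1)$, so that $|w|=\epsilon_n$. The bar differentials on $T$ and $T\otimes N$ are
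$$
bw=-\sum_{i=1}^{n}(-1)^{\epsilon_{i-1}}[\cdots|da_i|\cdots]-\sum_{i=1}^{n-1}(-1)^{\epsilon_i}[\cdots|a_ia_{i+1}|\cdots],
$$
$$
\beta(w\otimes x)=bw\otimes x+(-1)^{\epsilon_n}w\otimes dx+(-1)^{\epsilon_{n-1}}[a_1|\cdots|a_{n-1}]\otimes a_nx .
$$
The last term is absent when $n=0$.

A *cochain* is a homogeneous linear map $f\colon T\otimes N\to M$, with values written $f(w;x)$. Its cup product with a cochain $\alpha\colon T\otimes M\to M$ is
$$
(\alpha f)(w;x)=\sum_{w=uv}(-1)^{|f||u|}\,\alpha\bigl(u;f(v;x)\bigr),\tag{1}
$$
where $u$ or $v$ may be empty. Let $\mu$ be the degree one cochain given by $\mu([\,];m)=dm$ and $\mu([a];m)=am$, and by zero on longer words. The Hochschild differential is
$$
Df=\mu f-(-1)^{|f|}f\circ\beta.\tag{2}
$$

A cochain is *reduced* if it vanishes whenever some letter of $w$ is $1$. The reduced cochains form the pseudo-compact complex
$$
FN=\operatorname{Hom}_k(\overline T\otimes N,M),\qquad \overline T=\bigoplus_{n\geq0}(A/k)[1]^{\otimes n}.
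$$
The cup product makes $E=FM$ a dg algebra and $FN$ an object of $\mathcal E$. The functor $F$ is exact.

Put $R=\operatorname{End}_kM$. Restriction to the empty word is a surjection of dg algebras $E\to R$, whose kernel we call $J$. It makes $M$ an object of $\mathcal E$, so we can define
$$
SL=\operatorname{Hom}_E(L,M).
$$
There is a natural morphism of complexes
$$
\operatorname{ev}\colon N\to SFN,\qquad \operatorname{ev}(x)(f)=(-1)^{|x||f|}f([\,];x).
$$

## 3. Three lemmas

**Lemma 1.** *The module $FN$ is cofibrant, and $\operatorname{ev}\colon N\to SFN$ is an isomorphism. For each $L\in\mathcal E$, the functor $N\mapsto\operatorname{Hom}_E(FN,L)$ preserves limits.*

*Proof.* All three assertions can be checked without differentials. Regard $R$ as the graded subalgebra of $E$ consisting of cochains supported on the empty word. Since $M\ne0$, there is a degree zero idempotent $e\in R$ of rank one. Write $V^\vee=\operatorname{Hom}_k(V,eM)$ for duality with values in the line $eM$.

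View $N^\vee$ as a subspace of $FN$, again supported on the empty word. The cup product gives an isomorphism
$$
Ee\mathbin{\widehat\otimes}N^\vee
=\operatorname{Hom}_k(\overline T\otimes eM,M)\mathbin{\widehat\otimes}\operatorname{Hom}_k(N,eM)
\;\cong\; FN .
$$
Restricting to $N^\vee$ and then dualizing therefore gives natural isomorphisms
$$
\operatorname{Hom}_E(FN,L)\cong\operatorname{Hom}_k(N^\vee,eL)\cong\operatorname{Hom}_k\bigl((eL)^\vee,N\bigr)\tag{3}
$$
for every pseudo-compact graded module $L$. The right side is exact in $L$ and preserves limits in $N$. For $L=M$ it is $N$, and (3) is inverse to $\operatorname{ev}$. ∎

**Lemma 2 (Nakayama).** *A morphism $\psi$ between cofibrant objects of $\mathcal E$ is a weak equivalence if and only if $S\psi$ is a quasi-isomorphism.*

*Proof.* Passing to the cone, we must show that a cofibrant $L$ is weakly trivial if and only if $SL$ is acyclic.

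If $L$ is weakly trivial, then $0\to L$ is a trivial cofibration. The surjection $\operatorname{Cone}(1_L)[-1]\to L$ therefore splits. So $L$ is contractible, and hence so is $SL$.

For the converse, consider the evaluation morphism
$$
q\colon L\to\operatorname{Hom}_k(SL,M).
$$
It is surjective with kernel the closure $\overline{JL}$. To see this, forget differentials. The quotient $L/\overline{JL}$ is a pseudo-compact graded module over the matrix algebra $R$. Its dual is a direct sum of shifts of $M^*$, so it has the form $\operatorname{Hom}_k(V,M)$. By continuity and $\operatorname{End}_RM=k$, we get $SL=\operatorname{Hom}_R(L/\overline{JL},M)=V$. Under this identification $q$ is the quotient map.

Now suppose that $SL$ is acyclic. A $k$-linear contraction of $SL$ induces an $E$-linear contraction $t_0$ of $\operatorname{Hom}_k(SL,M)$. By projectivity there is a continuous $E$-linear map $t\colon L\to L$ of degree $-1$ with $qt=t_0q$. The morphism
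$$
z=1-(dt+td)
$$
satisfies $qz=0$. Hence $zL\subset\overline{JL}$, and by induction $z^nL\subset\overline{J^nL}$.

Cochains in $J^n$ vanish on words of length less than $n$. By continuity, for each open submodule $U$, the ideal $J^n$ annihilates $L/U$ when $n$ is large. Thus $\sum_{n\ge0}z^n$ is a finite sum modulo each $U$, and it defines a morphism inverse to $1-z=dt+td$. Therefore $t(1-z)^{-1}$ contracts $L$. ∎

The next lemma is the heart of the proof. Define
$$
\pi\colon P=FA\to M,\qquad \pi f=f([\,];1).
$$
This map is surjective, and (1) and (2) show that it is a morphism in $\mathcal E$.

**Lemma 3.** *The $E$-module $K=\ker\pi$ is contractible. Consequently, for every cofibrant $L$, the map*
$$
\pi_*\colon\operatorname{Hom}_E(L,P)\to SL
$$
*is a quasi-isomorphism.*

*Proof.* Consider the extra degeneracy on $T\otimes A$ and its transpose on cochains:
$$
\sigma(w\otimes a)=(-1)^{|w|}[w|a]\otimes1,\qquad hf=(-1)^{|f|}f\circ\sigma .
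$$
For $w=[w'|c]$, the definitions give
$$
\begin{aligned}
\beta\sigma(w\otimes a)&=w\otimes a+\bigl((-1)^{|w|}[bw|a]-[w|da]-[w'|ca]\bigr)\otimes1,\\
\sigma\beta(w\otimes a)&=\bigl(-(-1)^{|w|}[bw|a]+[w|da]+[w'|ca]\bigr)\otimes1.
\end{aligned}
$$
For empty $w$ the same formulas hold without the terms $[w'|ca]$. Thus
$$
\beta\sigma+\sigma\beta=1.\tag{4}
$$

The operator $h$ is continuous and preserves reduced cochains. It maps $P$ into $K$, because for reduced $f$,
$$
\pi(hf)=(-1)^{|f|}f([1];1)=0.\tag{5}
$$

Let $f\in K$, and let $\alpha\colon T\otimes M\to M$ be any cochain, reduced or not. In the sum (1) for $(\alpha f)([w|a];1)$, the term with empty second word is $\pm\alpha([w|a];\pi f)=0$. The remaining terms give
$$
h(\alpha f)(w;a)=(-1)^{|\alpha|+|f|+|w|}\sum_{w=uv}(-1)^{|f||u|}\alpha\bigl(u;f([v|a];1)\bigr).
$$
Substituting $f([v|a];1)=(-1)^{|f|+|v|}(hf)(v;a)$, we obtain
$$
h(\alpha f)=(-1)^{|\alpha|}\alpha\,(hf).\tag{6}
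$$
So $h$ is $E$-linear on $K$. Using (2), and (6) with $\alpha=\mu$, we find
$$
Dhf=\mu\,(hf)+f\circ\sigma\beta,\qquad hDf=-\mu\,(hf)+f\circ\beta\sigma .
$$
By (4) their sum is $f$. Hence $h$ contracts $K$.

If $L$ is graded-projective, then $\pi_*$ is surjective. Its kernel $\operatorname{Hom}_E(L,K)$ is contractible, so $\pi_*$ is a quasi-isomorphism. ∎

## 4. Proof of the theorem

### The adjunction

This is the usual adjunction given by Hom into a bimodule. For $f\in FN$ and $x\in N$, define $\langle f,x\rangle\in P$ by
$$
\langle f,x\rangle(w;a)=(-1)^{|x|(|w|+|a|)}f(w;ax).\tag{7}
$$
Formulas (1) and (2) give
$$
\alpha\langle f,x\rangle=\langle\alpha f,x\rangle,\qquad
D\langle f,x\rangle=\langle Df,x\rangle+(-1)^{|f|}\langle f,dx\rangle .
$$
Taking $N=A$, the rule $c\cdot f=(-1)^{|c||f|}\langle f,c\rangle$ makes $P$ a dg $A$-module. This action is by continuous $E$-linear operators, so $HL=\operatorname{Hom}_E(L,P)$ is a dg $A$-module.

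Since $\overline T\otimes N=(\overline T\otimes A)\otimes_AN$, the map $f\mapsto\langle f,-\rangle$ is an isomorphism of pseudo-compact dg modules
$$
FN\cong\operatorname{Hom}_A(N,P).\tag{8}
$$
Its inverse sends $g$ to the cochain $(w;x)\mapsto(-1)^{|x||w|}g(x)(w;1)$.

A morphism $\varphi\colon N\to HL$ in $\mathcal A$ and a morphism $\psi\colon L\to FN$ in $\mathcal E$ are now the same data. Each is a chain map $L\otimes N\to P$ that is continuous and $E$-linear in $L$, and $A$-linear in $N$. Explicitly,
$$
\varphi(x)(l)=(-1)^{|x||l|}\langle\psi(l),x\rangle.\tag{9}
$$
This is the adjunction $F\dashv H$. Applying $\pi$ to (9), and using $\pi\langle f,x\rangle=f([\,];x)$, gives
$$
\pi_*\circ\varphi=S\psi\circ\operatorname{ev}\;\colon\;N\to SL.\tag{10}
$$

### Proof of (1)

By Lemma 1, $F$ takes values in cofibrant objects of $\mathcal E$, and $SFN\cong N$ naturally. By Lemma 2, $F$ therefore preserves all weak equivalences. It also sends injections to surjections, which are the cofibrations of $\mathcal E^{\mathrm{op}}$. So $F$ is a left Quillen functor.

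Let $L$ be fibrant in $\mathcal E^{\mathrm{op}}$, that is, cofibrant in $\mathcal E$. Let $\varphi\colon N\to HL$ and $\psi\colon L\to FN$ be adjoint morphisms. In (10), $\operatorname{ev}$ is an isomorphism by Lemma 1, and $\pi_*$ is a quasi-isomorphism by Lemma 3. Hence $\varphi$ is a quasi-isomorphism if and only if $S\psi$ is. By Lemma 2, this holds if and only if $\psi$ is a weak equivalence. That is the definition of a Quillen equivalence. ∎

### Proof of (2)

Taking degree zero cycles in the last assertion of Lemma 1 shows that $F\colon\mathcal A\to\mathcal E^{\mathrm{op}}$ preserves limits.

By the special adjoint functor theorem [ML, §V.8], a limit-preserving functor between locally small categories has a left adjoint if its source is complete, well-powered and has a cogenerator. The Grothendieck abelian category $\mathcal A$ has these properties. So $F$ has a left adjoint $G$.

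The functor $F$ sends a surjection with kernel $N'$ to an injection with cokernel $FN'$. By Lemma 1, this is a fibration in $\mathcal E^{\mathrm{op}}$. Since $F$ preserves weak equivalences, it is a right Quillen functor.

A Quillen adjunction is a Quillen equivalence exactly when its derived adjunction is an equivalence [Ho, Proposition 1.3.13]. As $F$ preserves all weak equivalences, its left and right derived functors both agree with the functor it induces on homotopy categories. That functor is an equivalence by (1). Hence $G\dashv F$ is a Quillen equivalence. ∎

## 5. Why the cochains must be reduced

The theorem fails for unreduced cochains, even though the reduced and unreduced Hochschild algebras are quasi-isomorphic [CLM, Remark 2.2]. The proof above locates the failure in one line.

Lemmas 1 and 2, the adjunction, and the identities (4) and (6) all remain valid for unreduced cochains. Only (5) fails. The value $f([1];1)$ need not vanish, so $h$ need not map $K$ into itself.

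No other homotopy can repair this. For $A=M=k$, the unreduced kernel $K$ is free of rank one as a graded module over the unreduced Hochschild algebra. Then $SK$ is one-dimensional, and Lemma 2 shows that $K$ is not weakly trivial.
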